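\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\inv}{inv}
\newcommand{\Pic}{\underline{\operatorname{Pic}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{On Galois sections and the index of a Weil restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G.~Bresciani showed that a curve $X$ of positive genus over a number field $k$ has no Galois sections if $R_{k/\Q}X$ maps rationally to a non-trivial Brauer--Severi variety. We give a short proof, in which Weil restriction is applied to closed points rather than to Galois sections. The only arithmetic inputs are classical theorems of Tate, Mattuck and Brauer--Hasse--Noether.
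\end{abstract}

\maketitle

Let $V$ be a geometrically connected variety over a field $F$ of characteristic $0$. A \emph{Galois section} of $V$ is a continuous splitting of the exact sequence
\[1\to\pi_{1}(V_{\bar F})\to\pi_{1}(V)\to\Gal(\bar F/F)\to 1.\]
Every rational point gives one, up to conjugation by $\pi_{1}(V_{\bar F})$. According to Grothendieck's section conjecture, this identifies rational points with conjugacy classes of sections when $F$ is a number field and $V$ is a curve of genus at least $2$ (our curves are smooth, projective and geometrically connected). A curve with no Galois sections satisfies the conjecture, since both sets are then empty.

Some consequences of having a rational point are known to follow from having a section. Suppose that a curve $X/F$ of positive genus has a Galois section.
\begin{itemize}
\item If $F=\R$, then $X$ has a real point, by Mochizuki \cite[Corollary 3.13]{Moc03}.
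\item If $F$ is finite over $\Q_{p}$, then the index of $X$ is a power of $p$, by Stix \cite[Theorem 15]{Sti10}; see also \cite[Corollary 3.6]{EW09}.
\item If $F=\Q$, then $\Br(\Q)\to\Br(X)$ is injective \cite[Corollary 18]{Sti10}.
\end{itemize}
Stix deduces the third statement from the first two by reciprocity. Bresciani extended it to an arbitrary number field $k$ by means of the Weil restriction $R_{k/\Q}X$, the variety over $\Q$ which represents the functor $S\mapsto X(S_{k})$. The purpose of this note is to give a simpler proof of his theorem.

\begin{theorem}[{\cite[Theorem 1]{Bre22}}]\label{main}
If a curve $X$ of positive genus over a number field $k$ has a Galois section, then $\Br(\Q)\to\Br(R_{k/\Q}X)$ is injective. In other words, a rational map from $R_{k/\Q}X$ to a non-trivial Brauer--Severi variety over $\Q$ rules out Galois sections of $X$, and so implies the section conjecture for $X$.
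\end{theorem}

The proof only involves a small quotient of the fundamental group, so it also gives the following.

\begin{corollary}\label{meta}
Let $X$ be a curve of positive genus over a number field $k$, and let $\Delta''$ be the closed second derived subgroup of $\Delta=\pi_{1}(X_{\bar k})$. If $\pi_{1}(X)/\Delta''\to\Gal(\bar k/k)$ splits, then $\Br(\Q)\to\Br(R_{k/\Q}X)$ is injective.
\end{corollary}

Bresciani applies Stix's local theorem over the completions of a Galois closure $\tilde k$ of $k$, where $R_{k/\Q}X$ becomes a product of curves. This shows that a class in the kernel is killed by $2[\tilde k:\Q]$. Most of his paper serves to remove this factor: he transfers the section to $R_{k/\Q}X$ using fundamental gerbes, and then makes the class divisible on its \'etale neighbourhoods using \'etale homotopy theory and the goodness of surface groups.

We keep the final reciprocity argument of Stix and Bresciani, but we never introduce the factor. The Weil restriction of a closed point of degree $d$ is a finite scheme whose degree is a power of $d$, and this controls the index of $R_{k/\Q}X$ directly over $\Q_{p}$ and $\R$. The construction is the simplest case of Karpenko's Weil transfer of cycles \cite{Kar00}, which Balestrieri \cite{Bal26} has applied to local-global questions for $0$-cycles. Our contribution is to notice that it makes the transfer of sections and the divisibility argument unnecessary.

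Granting the first two results listed above, Sections \ref{weil} and \ref{global} form a complete proof. In order to assume nothing about Galois sections, we prove those two results as well, by a single argument, in Section \ref{local}. The ideas there are known: we bound the period as Harari and Szamuely do \cite[Theorem 1.2 and \S 3]{HS09}, adjust the genus by an \'etale cover as Stix does, and pass from period to index by Riemann--Roch as Lichtenbaum does \cite{Lic69}. Over $\R$, this is essentially the route of Bresciani and Vistoli \cite{BV20}. In genus at least $2$, the $p$-adic statement also follows from the much deeper $p$-adic section conjecture, a proof of which is announced in \cite{OAI26}; we do not use it.

\section{Weil restriction and the index}\label{weil}

The \emph{index} of a variety $V/F$ is the greatest common divisor of the degrees of its closed points. Thus it is prime to a prime number $\ell$ if and only if some closed point has degree prime to $\ell$. If there is an $F$-morphism $V'\to V$, the index of $V$ divides that of $V'$. The index kills the kernel of $\Br(F)\to\Br(V)$: a class in the kernel is split by the residue field of any closed point, so it is killed by the degree of that point.

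We let $p$ denote either a prime number or $\infty$, with $\Q_{\infty}=\R$. The letter $\ell$ always denotes a prime number, so the condition $\ell\neq p$ is empty for $p=\infty$.

For a finite separable extension $K/F$ and a quasi-projective $K$-scheme $V$, we have
\begin{equation}\label{conj}
(R_{K/F}V)_{\bar F}\simeq\prod_{\sigma}V\times_{K,\sigma}\bar F,
\end{equation}
with one factor for each $F$-embedding $\sigma\colon K\to\bar F$, see \cite[\S 1.3]{Wei82}. In particular, the Weil restriction of a curve is smooth and geometrically integral.

\begin{lemma}\label{transfer}
Let $X$ be a curve over a number field $k$. If $X_{k_{v}}$ has index prime to $\ell$ for every place $v$ of $k$ above $p$, then so does $(R_{k/\Q}X)_{\Q_{p}}$.
\end{lemma}

\begin{proof}
For each $v\mid p$, choose a closed point $x_{v}$ of $X_{k_{v}}$ of degree $d_{v}$ prime to $\ell$, and regard it as a finite \'etale $k_{v}$-scheme. Since $k\otimes\Q_{p}=\prod_{v\mid p}k_{v}$, we get a morphism
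\[Z=\prod_{v\mid p}R_{k_{v}/\Q_{p}}x_{v}\longrightarrow\prod_{v\mid p}R_{k_{v}/\Q_{p}}X_{k_{v}}=(R_{k/\Q}X)_{\Q_{p}}.\]
By \eqref{conj}, $Z$ is finite \'etale over $\Q_{p}$ of degree $\prod_{v}d_{v}^{[k_{v}:\Q_{p}]}$. This is prime to $\ell$, so some point of $Z$ has degree prime to $\ell$, and so does its image.
\end{proof}

\section{Galois sections over local fields}\label{local}

In this section, $F$ is a finite extension of $\Q_{p}$, with $p\le\infty$, and $\ell\neq p$.

Let $V/F$ be a curve or a torsor under an abelian variety, with a Galois section $s$, and let $n\ge 1$. The kernel $N$ of $\pi_{1}(V_{\bar F})\to\pi_{1}(V_{\bar F})^{\rm ab}/n$ is open in $\pi_{1}(V_{\bar F})$ and normal in $\pi_{1}(V)$. The open subgroup $N\cdot s(\Gal(\bar F/F))$ of $\pi_{1}(V)$ therefore defines a finite \'etale cover
\[V_{n}\to V.\]
By construction, $V_{n}$ is geometrically connected, has geometric fundamental group $N$, and has a Galois section.

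\begin{lemma}\label{torsor}
Let $T$ be a torsor under an abelian variety $A/F$. If $T$ has a Galois section, then the order of $[T]\in\HH^{1}(F,A)$ is prime to $\ell$.
\end{lemma}

\begin{proof}
First, some $n\ge 1$ kills the $\ell$-primary part of the torsion group $\HH^{1}(F,A)$. If $p=\infty$, take $n=2$. If $p<\infty$, Tate duality identifies $\HH^{1}(F,A)$ with the group of continuous characters $A^{\vee}(F)\to\Q/\Z$, where $A^{\vee}$ is the dual abelian variety \cite[Corollary I.3.4]{Mil06}. By Mattuck's theorem \cite{Mat55}, $A^{\vee}(F)$ has a subgroup $U\simeq\Z_{p}^{r}$ of finite index. Characters of $\ell$-power order vanish on $U$, so we may take $n=[A^{\vee}(F):U]$.

It is now enough to show that $[T]\in n\HH^{1}(F,A)$. The fundamental group of $A_{\bar F}$ is its Tate module \cite[\S 18]{Mum70}, so the choice of a point of $T_{n}(\bar F)$ identifies $(T_{n})_{\bar F}\to T_{\bar F}$ with multiplication by $n$ on $A_{\bar F}$. An element $\sigma\in\Gal(\bar F/F)$ then acts on $T(\bar F)$ and on $T_{n}(\bar F)$ by
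\[x\mapsto\sigma x+a_{\sigma}\qquad\text{and}\qquad y\mapsto u_{\sigma}(\sigma y)\]
respectively, where $(a_{\sigma})$ is a cocycle representing $[T]$ and $(u_{\sigma})$ is a continuous cocycle of automorphisms of the variety $A_{\bar F}$. Since $T_{n}\to T$ is defined over $F$, we have $n(u_{\sigma}(y)-y)=a_{\sigma}$ for all $y$. The morphism $u_{\sigma}-\mathrm{id}$ thus has finite image, hence is constant: $u_{\sigma}$ is the translation by some $c_{\sigma}\in A(\bar F)$. Then $(c_{\sigma})$ is a continuous cocycle with $nc_{\sigma}=a_{\sigma}$.
\end{proof}

\begin{proposition}[Mochizuki, Stix]\label{index}
A curve $X/F$ of genus $g\ge 1$ with a Galois section has index prime to $\ell$.
\end{proposition}

\begin{proof}
The cover $X_{\ell}\to X$ has degree $\ell^{2g}$, so $X_{\ell}$ has genus $1+\ell^{2g}(g-1)$. The index of $X$ divides that of $X_{\ell}$. Replacing $X$ by $X_{\ell}$, we may thus assume that $g\equiv 1\pmod{\ell}$.

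The natural morphism $X\to\Pic^{1}_{X}$ provides $\Pic^{1}_{X}$ with a Galois section. By Lemma \ref{torsor}, the order $m$ of $[\Pic^{1}_{X}]\in\HH^{1}(F,\Pic^{0}_{X})$ is prime to $\ell$. Choose a multiple $d>2g-2$ of $m$ which is prime to $\ell$. Since $[\Pic^{d}_{X}]=d[\Pic^{1}_{X}]=0$, there is a point $L\in\Pic^{d}_{X}(F)$.

Let $P$ be the fibre of $\operatorname{Sym}^{d}X\to\Pic^{d}_{X}$ over $L$. Over $\bar F$ it is the complete linear system $|L|$, which has dimension $d-g$ by Riemann--Roch. Hence $P$ is the Brauer--Severi variety of a central simple algebra of degree $d-g+1$, and so it has a point over an extension $E/F$ of degree dividing $d-g+1$ \cite[\S 4.5 and \S 5.2]{GS06}. This point is a divisor of degree $d$ on $X_{E}$, whose push-forward to $X$ has degree $d[E:F]$. As $d-g+1\equiv d\pmod{\ell}$, the last number is prime to $\ell$.
\end{proof}

\section{Proof of the main theorem}\label{global}

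Write $W=R_{k/\Q}X$. Suppose that $X$ has a Galois section, and let $b$ be in the kernel of $\Br(\Q)\to\Br(W)$.

For every place $v$ of $k$, the curve $X_{k_{v}}$ has a Galois section, because its fundamental exact sequence is the pullback of that of $X$ along $\Gal(\bar k_{v}/k_{v})\to\Gal(\bar k/k)$. By Proposition \ref{index} and Lemma \ref{transfer}, for each $p\le\infty$ the index of $W_{\Q_{p}}$ is prime to every $\ell\neq p$. This index kills $b_{\Q_{p}}$. Therefore the local invariant $\inv_{p}(b)\in\Q/\Z$ is zero for $p=\infty$, and has $p$-power order for $p<\infty$.

The Brauer--Hasse--Noether theorem says that the sequence
\[0\to\Br(\Q)\to\bigoplus_{p\le\infty}\Br(\Q_{p})\xrightarrow{\ \sum\inv_{p}\ }\Q/\Z\to 0\]
is exact, each $\inv_{p}$ being injective. So the invariants of $b$ add up to zero. They lie in distinct primary components of $\Q/\Z$, hence they all vanish, and $b=0$.

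Finally, we recall why the two formulations are equivalent. A rational map from $W$ to a Brauer--Severi variety $P/\Q$ is a $\Q(W)$-point of $P$. By Ch\^atelet's theorem, there is one if and only if $[P]$ vanishes in $\Br(\Q(W))$ \cite[\S 5.1]{GS06}. As $W$ is regular and integral, $\Br(W)$ injects into $\Br(\Q(W))$ \cite[Corollary IV.2.6]{Mil80}, so this happens if and only if $[P]$ vanishes in $\Br(W)$. Theorem \ref{main} is proved.\qed

\subsection*{The corollary}
The section was only used in Proposition \ref{index}, to construct the cover $Y=(X_{k_{v}})_{\ell}$ and a Galois section of $\Pic^{1}_{Y}$. A splitting of $\pi_{1}(X)/\Delta''$ pulls back to each $k_{v}$ and serves both purposes. Indeed, $N=\ker(\Delta\to\Delta^{\rm ab}/\ell)$ contains $\Delta'$, and hence $\Delta''$, so the same construction gives a cover $Y$ with a splitting of $\pi_{1}(Y)/\Delta''$. Moreover, $\pi_{1}(Y)\to\pi_{1}(\Pic^{1}_{Y})$ kills $N'\supseteq\Delta''$, because the geometric fundamental group of $\Pic^{1}_{Y}$ is abelian. This proves Corollary \ref{meta}.\qed

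\end{document}
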